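\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prpstn}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Part}[2]{\medskip\noindent{\bfseries Part #1:} #2.\par}

\title[Wave equations with mixed nonlinear terms]
{Exact lifespan and the critical curve for semilinear wave equations with mixed nonlinear terms}
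\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We first consider $\square u=|\pa_tu|^p+|u|^q$ in dimensions $n=2,3$, where $q$ is the critical Strauss power and $p\ge q$. For arbitrary nonzero data of size $\ep$, with suitable regularity and decay, we prove that $\ep^{q(q-1)}\ln T_\ep$ converges as $\ep\to0$. The limit is the blow-up time of an explicit nonlocal equation on the sphere. In particular, this gives the sharp order of the lifespan $T_\ep$ for $n=2$. We then determine the critical curve of the system $\square u=|v|^q$, $\square v=|\pa_tu|^p$ for $n=2,3$ and all $p,q>1$, without radial symmetry, together with the sharp lifespan on the curve. This proves a conjecture of Dai, Fang and Wang. The blow-up part holds for all $n\ge2$.
\end{abstract}

\keywords{Strauss conjecture; Glassey conjecture; lifespan; radiation field; critical curve}
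\subjclass[2020]{35L05, 35L71, 35B33, 35B44}
\maketitle

\section{Introduction}
This paper concerns small solutions of two problems in which a power of the unknown and a power of its time derivative act together. The first is
\begin{equation}\label{eq}
\begin{cases}
\square u:=\pa_t^2u-\Delta u=|\pa_tu|^p+|u|^q,\qquad t>0,\ x\in\R^n,\\
(u,\pa_tu)|_{t=0}=\ep(f,g).
\end{cases}
\end{equation}
The equation $\square u=|u|^q$ is governed by the \emph{Strauss} power $q_c$, the positive root of $(n-1)q^2-(n+1)q-2=0$. The equation $\square u=|\pa_tu|^p$ is governed by the \emph{Glassey} power $p_c=1+2/(n-1)$.

For $n=2,3$, the range of global existence for \eqref{eq} was found by Han--Zhou \cite{HZ} and Hidano--Wang--Yokoyama \cite{HWY}. The lifespan $T_\ep$ in the critical case $p\ge q=q_c$ is more delicate. The upper bound $\ln T_\ep\lesssim\ep^{-q(q-1)}$ is known for suitable data. Dai, Fang and Wang \cite{DFW} proved
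\[
\ln T_\ep\gtrsim\ep^{-q(q-1)}\quad(n=3),\qquad
\ln T_\ep\gtrsim\ep^{-(q-1)^2/2}\quad(n=2)
\]
for data satisfying
\begin{equation}\label{data}
\|\jb{x}^5\pa_x^{\le3}f\|_{L^\infty}+\|\jb{x}^5\pa_x^{\le2}g\|_{L^\infty}<\infty,
\end{equation}
which leaves a gap for $n=2$. Without the derivative term, the order $\ep^{-q(q-1)}$ is due to Zhou \cite{Z3,Z2}; see also \cite{LS}. Exact asymptotics of the lifespan are known for quasilinear equations \cite{J87,Ho,Al} and for subcritical powers \cite{Li}. We know of no such result at the power $q_c$, even for $\square u=|u|^{q_c}$.

We close the gap and find the exact constant. Let $u_0$ be the free wave with data $(f,g)$, and let
\[
U(\sigma,\omega)=\lim_{r\to\infty}r^{(n-1)/2}u_0(r+\sigma,r\omega)
\]
be its \emph{Friedlander} radiation field. For $h\in C(S^{n-1})$, set
\[
\cK h(\theta)=\frac{c_n}{2^{1+1/q}\pi}\int_{S^{n-1}}|\theta-\omega|^{\frac2q-(n-1)}h(\omega)\,d\omega,
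\]
where $c_3=1$ and $c_2=\int_1^\infty z^{1/q-1}(z-1)^{-1/2}dz$. Let $\ell_*$ be the maximal existence time, in $C(S^{n-1})$, of the solution $N(\ell)$ of
\begin{equation}\label{ode}
\frac{dN}{d\ell}=(\cK N)^q,\qquad N(0)=N_0:=\int_\R h_0(\sigma,\cdot)\,d\sigma,
\end{equation}
where $h_0=|U|^q$ if $p>q$, and $h_0=|U|^q+|\pa_\sigma U|^q$ if $p=q$.

\begin{thm}\label{t1}
Let $n=2,3$, $q=q_c$ and $p\ge q$. Let $(f,g)\ne(0,0)$ satisfy \eqref{data}, and let $T_\ep$ be the maximal existence time of the solution of \eqref{eq} in $C_tH^3\cap C^1_tH^2$. Then $0<\ell_*<\infty$ and
\[
\lim_{\ep\to0^+}\ep^{q(q-1)}\ln T_\ep=\ell_*.
\]
\end{thm}

\begin{remark}
No condition on the sign, support or symmetry of the data is needed. The same proof applies to $\square u=|u|^{q_c}$, with $h_0=|U|^q$. For radial data, $N$ does not depend on $\omega$ and \eqref{ode} can be solved. When $n=3$, this gives $\ell_*=(q-1)^{-1}q^{-q}(2/N_0)^{q-1}$.
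\end{remark}

The second problem is the system
\begin{equation}\label{sys}
\begin{cases}
\square u=|v|^q,\qquad\square v=|\pa_tu|^p,\\
(u,\pa_tu)|_{t=0}=\ep(f,g),\qquad(v,\pa_tv)|_{t=0}=\ep(\tilde f,\tilde g),
\end{cases}
\end{equation}
with $p,q>1$. Put
\[
\Theta_1=\frac{q+1+p^{-1}}{pq-1}-\frac{n-1}2,\qquad
\Theta_2=\frac{p+1+(pq)^{-1}}{pq-1}-\frac{n-1}2,
\]
and $\Theta=\max\{\Theta_1,\Theta_2\}$. The curve $\Theta=0$ is given by $\Theta_1=0$ for $q\ge p_c$, and by $\Theta_2=0$ for $q\le p_c$.

Hidano and Yokoyama \cite{HY} proved blow-up for $\Theta_1>0$. For $n=3$ and radial data, they proved global existence when $\Theta_1<0$, $2<p<3$ and $q>2$, and they left the nonradial problem open. Ikeda--Sobajima--Wakasa \cite{ISW} and Palmieri--Takamura \cite{PT} extended blow-up to the case where $\Theta_1\ge0$ or $(2+q^{-1})/(pq-1)\ge(n-1)/2$. Dai, Fang and Wang \cite{DFW} obtained blow-up when $(p+1)/(pq-1)>(n-1)/2$ and $q<p_c$. For $n=3$ and radial data, they obtained global existence when $\Theta_2<0$, $2<p<3$ and $q<2$. They conjectured that the critical curve for $n=3$ and $q<2$ is
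\[
p(q-1)=2+\frac1{pq},
\]
which is $\Theta_2=0$. For recent radial results on the system with two derivative nonlinearities, see \cite{DLW}.

The next two theorems show that $\Theta=0$ is the whole critical curve for $n=2,3$. On this curve, define
\[
\lambda=\begin{cases}
p(pq-1),&q>p_c,\\
pq(pq-1)/(p^2q+1),&q=p_c,\\
pq(pq-1),&q<p_c.
\end{cases}
\]

\begin{thm}\label{t2}
Let $n=2,3$ and $p,q>1$. Let $(f,g),(\tilde f,\tilde g)\in H^3\times H^2$ be supported in $|x|\le R_0$. For small $\ep>0$, \eqref{sys} has a unique solution $u,v\in C^1$ supported in $|x|\le t+R_0$, which exists
\begin{enumerate}
\item for all $t\ge0$, if $\Theta<0$;
\item for $0\le t\le\exp(c\ep^{-\lambda})$, with $c>0$ independent of $\ep$, if $\Theta=0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t3}
Let $n\ge2$, $p,q>1$ and $\Theta\ge0$. Let $f,g,\tilde f,\tilde g$ be nonnegative and supported in $|x|\le R_0$, with $(f,g)\ne(0,0)$ and $(\tilde f,\tilde g)\ne(0,0)$. Suppose that $(u,v)$ is a weak solution of \eqref{sys} on $[0,T)$, supported in $|x|\le t+R_0$, with
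\[
u,v\in C^1([0,T);L^1),\qquad v\in C([0,T);L^q),\qquad\pa_tu\in C([0,T);L^p).
\]
Then $T<\infty$, for every $\ep>0$. For small $\ep$, we have $T\le C\ep^{-1/\Theta}$ if $\Theta>0$, and $T\le\exp(C\ep^{-\lambda})$ if $\Theta=0$.
\end{thm}

\begin{remark}
The region $\Theta\ge0$ contains all the blow-up regions quoted above, since $p+1+(pq)^{-1}>2+q^{-1}$. Theorem \ref{t2} asks for somewhat more regular data than the radial theorem of \cite{DFW}. We do not treat existence for $n\ge4$, or lower bounds of the lifespan for $\Theta>0$.
\end{remark}

Section \ref{s2} fixes the notation. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, respectively.

\section{Notations}\label{s2}
We write $\jb{a}=\sqrt{1+|a|^2}$, $\pa=(\pa_t,\pa_x)$, $x=r\omega$, and
\[
k=\frac{n-1}2,\qquad\sigma=t-r,\qquad\tau=t+r,\qquad\bar r=\jb{\tau/2}.
\]
The same quantities at a second point carry a prime. By $LF$ we mean the solution of $\square w=F$ with zero data at $t=0$. The mean of $h$ over a set $\cC\subset S^{n-1}$ is $\av_\cC h$. The symbols $\lesssim$, $\gtrsim$, $\approx$ hide constants independent of $\ep$ and of the variables.

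Let $Z$ denote the rotations $\Omega$, the boosts $t\pa_j+x_j\pa_t$ and the scaling field $t\pa_t+r\pa_r$. Let $\Gamma=\{\pa,Z\}$. The commutator $[\Gamma,\square]$ is a constant multiple of $\square$, and $[\Gamma,\pa]$ is a constant combination of the $\pa$. Also $\jb\sigma|\pa\phi|\lesssim|\Gamma\phi|$.

For the system \eqref{sys}, we set
\begin{gather*}
\alpha_p=k(p-1)-1,\qquad\alpha_q=k(q-1)-1,\qquad\alpha_\pm=\max\{\pm\alpha_q,0\},\\
a_0=\alpha_p-p\alpha_-,\qquad\gamma=\max\{p\Theta_1,pq\Theta_2\}.
\end{gather*}
Thus $\gamma$ has the sign of $\Theta$, and $\alpha_q$ has the sign of $q-p_c$. Direct computation gives
\begin{equation}\label{id}
pq\Theta_2=p\Theta_1-p\alpha_q,\quad\gamma=p\Theta_1+p\alpha_-,\quad1-p(qa_0+\alpha_+)=(pq-1)\gamma.
\end{equation}
Finally, $\Xi(t)=t^{\alpha_-}$ if $q\ne p_c$, and $\Xi(t)=\ln(2t)$ if $q=p_c$.

\section{Proof of Theorem \ref{t1}}\label{s3}
In this section $n=2,3$ and $q=q_c$, so that $2<q<4$ and
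\[
k(q-1)=1+1/q.
\]

\subsection{Preliminaries}
For $z>0$, define operators on the sphere by
\[
\cA_zh(\theta)=\frac1{2\pi}\int_{S^1}(z-|\theta-\omega|^2)_+^{-1/2}h(\omega)\,d\omega\qquad(n=2).
\]
For $n=3$, let $\cA_zh(\theta)$ be half the mean of $h$ over the circle $|\theta-\omega|^2=z$ if $z<4$, and zero otherwise. These are positive, symmetric convolution operators. Their norm on each $L^b(S^{n-1})$ is $\kappa(z):=\cA_z1$. Integrating first in $z$, we find
\begin{equation}\label{KA}
\cK=2^{-1/q}\int_0^\infty z^{1/q-1}\cA_z\,dz.
\end{equation}
Since $(t-t')^2-|r\theta-r'\omega|^2=(\tau-\tau')(\sigma-\sigma')-rr'|\theta-\omega|^2$, the \emph{Poisson} and \emph{Kirchhoff} formulas read
\begin{equation}\label{rep}
r^kLF(t,r\theta)=\frac12\int_{-\tau}^\sigma\int_{|\sigma'|}^\tau r'^k\cA_z[F(t',r'\cdot)](\theta)\,d\tau'd\sigma',
\end{equation}
where $z=(\tau-\tau')(\sigma-\sigma')/(rr')$.

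\begin{lmm}\label{lker}
In the domain of integration in \eqref{rep}, $\kappa(z)\lesssim(\tau'/|\sigma-\tau'|)^{1/2}$. For fixed $\sigma'$ and any $R>0$,
\begin{equation}\label{dyad}
\int_{R<\tau'<2R}\kappa(z)\,d\tau'\lesssim(r/\tau)^kR\min\{1,R/|\sigma|\}^{1/2}.
\end{equation}
If $0<\nu<1/2$, $1\le b\le\infty$ and $r^k\|F(t,r\cdot)\|_{L^b_\omega}\le\bar r^{-1-\nu}h(\sigma)$, then
\begin{equation}\label{pt}
\|LF(t,r\cdot)\|_{L^b_\omega}\lesssim\bar r^{-k}\jb\sigma^{-\nu}\int_{-\infty}^\sigma h(\sigma')\,d\sigma'.
\end{equation}
\end{lmm}
\begin{proof}
We have $z-4=(\sigma-\tau')(\tau-\sigma')/(rr')$. For $n=3$, $\kappa$ equals $1/2$ when $|\sigma|<\tau'<\tau$ and vanishes otherwise. So the integral in \eqref{dyad} is at most $\min\{R,2r\}$, and it vanishes unless $2R>|\sigma|$. If $r\le\tau/4$, the last condition forces $R\ge\tau/4$. This gives the first two assertions.

For $n=2$,
\[
\kappa(z)=\frac1\pi\int_0^{\min\{z,4\}}\frac{dy}{\sqrt{(z-y)y(4-y)}}\le|z-4|^{-1/2}.
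\]
As $r'/(\tau-\sigma')\le\tau'/\tau$, we get $\kappa(z)\le(r/\tau)^{1/2}(\tau'/|\sigma-\tau'|)^{1/2}$, which again gives both assertions. Finally, \eqref{pt} follows from \eqref{rep} and \eqref{dyad}, because the sum of $R\jb R^{-1-\nu}\min\{1,R/|\sigma|\}^{1/2}$ over dyadic $R\le\tau$ is $\lesssim\min\{\tau,\jb\sigma^{-\nu}\}$.
\end{proof}

We recall two classical facts about free waves. First, if $\square\phi=0$ and $|\phi|+|\pa\phi|\le\jb x^{-4}$ at $t=0$, then (see \cite{As,Ku})
\begin{equation}\label{free}
|\phi|\lesssim\bar r^{-k}\jb\sigma^{-1/2}.
\end{equation}
Second, for data in $C_c^\infty$, we have $r^k(u_0,\pa_tu_0)\to(U,\pa_\sigma U)$ as $r\to\infty$, uniformly for bounded $\sigma$, and $2\|\pa_\sigma U\|_{L^2}^2=\|\nabla f\|_{L^2}^2+\|g\|_{L^2}^2$; see \cite{Fr} and \cite[Section 6.2]{Ho}. By approximation and \eqref{free}, this extends to data satisfying \eqref{data}. Hence $h_0$ is continuous, $h_0\lesssim\jb\sigma^{-q/2}$, and $N_0\ge0$ is continuous and not identically zero.

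\begin{lmm}\label{lsob}
Let $m=(1+(r-t)_+)^{2/3}$. For functions $\phi$ with sufficient decay,
\begin{gather}
\|m\pa\phi(t)\|_{L^2}\le\|m\pa\phi(0)\|_{L^2}+\int_0^t\|m\square\phi(t')\|_{L^2}dt',\label{en}\\
\|m\jb\sigma^{-1}\phi(t)\|_{L^2}\lesssim\|m\pa_r\phi(t)\|_{L^2},\label{hardy}\\
\bar r^k\jb\sigma^{1/2}|\phi|\lesssim\|\Gamma^{\le2}\phi(t)\|_{L^2},\qquad\jb t^{k/2}\|\phi(t)\|_{L^4}\lesssim\|\Gamma^{\le1}\phi(t)\|_{L^2},\label{KS}\\
r^k\jb\sigma^{1/2}\|\phi(t,r\cdot)\|_{L^4_\omega}\lesssim\|\Gamma^{\le1}\phi(t)\|_{L^2}.\label{trace}
\end{gather}
\end{lmm}
\begin{proof}
The inequalities \eqref{KS} are the \emph{Klainerman--Sobolev} inequalities; see \cite{Kl} and \cite[Lemma 3.5]{DFW}. The others are variants of inequalities in \cite{LR,Si}. For \eqref{en}, multiply $\square\phi$ by $m^2\pa_t\phi$ and use $\pa_tm=-\pa_rm\le0$. For \eqref{hardy}, note that $\int_0^rm^2\jb\sigma^{-2}dr\lesssim m^2\jb\sigma^{-1}$, integrate by parts in $r$, and use the Cauchy--Schwarz inequality.

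For \eqref{trace}, let $\psi=\jb\sigma^{1/2}\phi$. Since $\|\psi\|_{L^6_\omega}^3\lesssim\|\psi\|_{L^4_\omega}^2\|\psi\|_{H^1_\omega}$, integration of $\pa_r\|\psi\|_{L^4_\omega}^4$ from $r$ to $\infty$ gives
\[
\sup_rr^{2k}\|\psi\|_{L^4_\omega}^2\lesssim\int_0^\infty\|\psi\|_{H^1_\omega}\|\pa_r\psi\|_{L^2_\omega}r^{2k}dr.
\]
The right side is $\lesssim\|\Omega^{\le1}\phi\|_{L^2}(\|\jb\sigma\pa_r\phi\|_{L^2}+\|\phi\|_{L^2})$.
\end{proof}

The next lemma is a form of the slicing method of \cite{AKT}.

\begin{lmm}\label{lvol}
Let $P>1$, $\beta,\nu\ge0$ and $A,b>0$. Suppose that $y$ is finite and measurable on $[\rho_0,\rho_1)$, that $y\ge A$, and that
\[
y(\rho)\ge b\int_{\rho_0}^\rho\Big(1-\frac{\rho'}\rho\Big)^\beta\Big(\ln\frac\rho{\rho'}\Big)^\nu y(\rho')^P\frac{d\rho'}{\rho'}.
\]
Then $\ln(\rho_1/\rho_0)\le C\big(1+(bA^{P-1})^{-1/(\nu+1)}\big)$, with $C=C(P,\beta,\nu)$.
\end{lmm}
\begin{proof}
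We have $\int_0^l(1-e^{-x})^\beta x^\nu dx\ge c\min\{l^{\nu+1},l^{\beta+\nu+1}\}$. Put
\[
b_j=\frac2{cb(2^jA)^{P-1}},\qquad l_j=\max\big\{b_j^{1/(\nu+1)},b_j^{1/(\beta+\nu+1)}\big\}.
\]
If $y\ge2^jA$ on $[\rho,\rho_1)$, then $y\ge2^{j+1}A$ on $[e^{l_j}\rho,\rho_1)$. As $y$ is finite, it follows that $\ln(\rho_1/\rho_0)\le\sum_{j\ge0}l_j$.
\end{proof}

By a cap of radius $\varrho$ we mean a set $\cC=\{\omega:|\omega-\omega_0|\le\varrho\}$ with $0<\varrho\le1$.

\begin{lmm}\label{lode}
We have $0<\ell_*<\infty$ and $\cK N\ge c>0$. Moreover, the quantity $\varrho^2\big(\av_\cC(N(\ell)-N_0)\big)^{q-1}$ is unbounded as $\ell<\ell_*$ and the cap $\cC$ vary.
\end{lmm}
\begin{proof}
The operator $\cK$ is bounded on $C(S^{n-1})$, so $\ell_*>0$, and $N$ is nondecreasing in $\ell$. Since $\cK N\gtrsim\int N\,d\omega\ge\int N_0\,d\omega>0$, the integral of $N$ blows up in finite time unless the solution ceases to exist earlier. So $\ell_*<\infty$.

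Let $\|N\|_*=\sup_\cC\varrho^{2/(q-1)}\av_\cC N\le\|N\|_\infty$. As in Hedberg's inequality \cite{He}, a dyadic decomposition of the kernel gives
\[
\cK N\lesssim\varrho^{2/q}\|N\|_\infty+\varrho^{2/q-2/(q-1)}\|N\|_*,\qquad0<\varrho\le1.
\]
The choice $\varrho^{2/(q-1)}=\|N\|_*/\|N\|_\infty$ yields $(\cK N)^q\lesssim\|N\|_*^{q-1}\|N\|_\infty$. If $\|N\|_*$ were bounded on $[0,\ell_*)$, Gronwall's inequality would bound $\|N\|_\infty$, and $N$ would extend beyond $\ell_*$. Since $\|N_0\|_*<\infty$, the last assertion follows.
\end{proof}

\subsection{The approximate solution}
Fix $\ell_0\in(0,\ell_*)$ and $\mu\in(1/q,1/2)$. Set $\delta=\ep^{q(q-1)}$ and $T_0=\exp(\ell_0/\delta)$. We use the weights
\begin{gather*}
\varpi(\sigma)=\begin{cases}\jb\sigma^{-1/q},&\sigma\ge0,\\\jb\sigma^{-\mu},&\sigma<0,\end{cases}\qquad j(\sigma)=\frac{\jb\sigma^{-1/q}}{\varpi(\sigma)},\\
\Phi(\sigma)=\ep\jb\sigma^{-\mu}+\ep^q\varpi(\sigma),\qquad D(\sigma)=\jb\sigma^{-\mu q}+\delta\jb\sigma^{-1}\one_{0\le\sigma\le T_0}.
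\end{gather*}
Then $\Phi^q\lesssim\ep^qD$ for $\sigma\le T_0$. Since $\mu q-\mu+1/q>1$, we have $\int_\R jD\,d\sigma\lesssim1$. As $j$ is nonincreasing, \eqref{pt} with $\nu=1/q$ shows that
\begin{equation}\label{pt2}
r^k\|F\|_{L^b_\omega}\le\bar r^{-1-1/q}h(\sigma)\quad\Longrightarrow\quad\bar r^k\|LF\|_{L^b_\omega}\lesssim\varpi(\sigma)\int_{-\infty}^\sigma jh\,d\sigma'.
\end{equation}
Define
\begin{gather*}
h_\ep(\sigma,\omega)=h_0(\sigma,\omega)+\frac\delta\sigma(\cK N)^q(\delta\ln\sigma,\omega)\one_{1\le\sigma\le T_0},\\
F_\ep=\ep^q\bar r^{-kq}h_\ep\one_{t\le T_0},\qquad w_\ep=LF_\ep.
\end{gather*}
Since $h_\ep\lesssim D$, \eqref{pt2} gives $0\le w_\ep\lesssim\ep^q\bar r^{-k}\varpi$.

\begin{lmm}\label{lprof}
For every $\eta>0$ there is $R$ such that, for small $\ep$,
\[
\big|\ep^{-q}\bar r^k\sigma^{1/q}w_\ep(t,r\theta)-\cK N(\delta\ln\sigma,\theta)\big|\le\eta
\]
whenever $\sigma\ge R$ and $R\sigma\le\min\{\tau,2T_0\}$.
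\end{lmm}
\begin{proof}
It suffices to show that the left side tends to zero along every sequence with $\ep\to0$, $\sigma\to\infty$ and $\min\{\tau,T_0\}/\sigma\to\infty$. Along such a sequence $\bar r/r\to1$. Substitute $\tau'=\sigma y$ in \eqref{rep}. Then $\ep^{-q}r^k\sigma^{1/q}w_\ep=\int_{-\tau}^\sigma I(\sigma')\,d\sigma'$, where
\[
I(\sigma')=\frac12\int\sigma^{1+1/q}r'^k\bar r'^{-kq}\cA_z[h_\ep(\sigma',\cdot)](\theta)\one_{t'\le T_0}\,dy.
\]
By \eqref{dyad}, $I(\sigma')\lesssim D(\sigma')$. So the range $|\sigma'|>\sigma/\ln\sigma$ contributes at most $o(1)+C\delta\ln\ln\sigma=o(1)$.

Let $|\sigma'|\le\sigma/\ln\sigma$ and fix $K>1$. By \eqref{dyad}, the range $y\notin[1/K,K]$ contributes at most $C(K^{-1/q}+K^{1/q-1/2})D(\sigma')$ to $I(\sigma')$. The interval $[1/K,K]$ eventually lies in the domain of integration, with $t'\le T_0$. On it, uniformly in $\sigma'$,
\[
\sigma^{1+1/q}r'^k\bar r'^{-kq}\to(y/2)^{-1-1/q},\qquad z\to4/y\ \text{ in }C^1.
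\]
Take $z$ as the variable of integration, and then let $K\to\infty$. Since $\kappa$ is locally integrable, \eqref{KA} gives $I(\sigma')=\cK[h_\ep(\sigma',\cdot)](\theta)+o(1)D(\sigma')$. Finally, by \eqref{ode},
\[
\int_{|\sigma'|\le\sigma/\ln\sigma}h_\ep\,d\sigma'=N(\delta\ln\sigma)+o(1)
\]
uniformly on the sphere.
\end{proof}

\subsection{The lower bound}
Write $F=|\pa_tu|^p+|u|^q$. The following proposition implies $\liminf\delta\ln T_\ep\ge\ell_*$.

\begin{prpstn}\label{pmain}
For small $\ep$ we have $T_\ep>T_0$. Moreover, on all of $\R_+\times\R^n$,
\begin{equation}\label{rem}
\bar r^k\big|L(F\one_{t\le T_0})-w_\ep\big|\le\ep\jb\sigma^{-\mu}+o(1)\ep^q\varpi(\sigma),
\end{equation}
where $o(1)\to0$ uniformly as $\ep\to0$.
\end{prpstn}
\begin{proof}
The solution continues as long as $\|\pa^{\le3}u\|_{L^2}$ is bounded \cite[Lemma 3.1]{DFW}. The energy inequality with the weights $\min\{\jb x,R\}^3$, $R\to\infty$, shows that $\|\jb x^3\pa^{\le3}u\|_{L^2}$ is bounded on compact subintervals of $[0,T_\ep)$. Hence the norms used below are finite, and those in \eqref{boot} depend continuously on time. Put $B(t)=\|m\pa\Gamma^{\le2}u(t)\|_{L^2}$. Suppose that $T\le T_0$, $T<T_\ep$, and that on $[0,T]$
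\begin{equation}\label{boot}
|u|\le M\bar r^{-k}\Phi(\sigma),\qquad B\le M'\ep.
\end{equation}
We will improve these bounds by a factor $2$, for suitable $M,M'$ and small $\ep$. Implicit constants may depend on $M,M'$, but $C_1,C_2$ will not. By \eqref{KS}, for $t\le T$,
\begin{equation}\label{Fb}
|\pa u|\lesssim\ep\bar r^{-k}\jb\sigma^{-1/2},\qquad F\lesssim\ep^q\bar r^{-kq}D(\sigma).
\end{equation}

\Part{1}{First order derivatives}
Let $Y(\sigma)$ be the supremum of $\bar r^k\|\Gamma^{\le1}u\|_{L^4_\omega}/\Phi(t-r)$ over $t\le T$, $t-r\le\sigma$. By \eqref{boot}, \eqref{Fb} and \eqref{trace} applied to $\Gamma^{\le1}\pa u$,
\[
r^k\|\Gamma^{\le1}F\|_{L^4_\omega}\lesssim\ep^q\bar r^{-1-1/q}D(\sigma)(1+Y(\sigma)).
\]
At $t=0$ we have $|\pa^{\le1}\Gamma^{\le1}u|\lesssim\ep\jb x^{-4}$. So \eqref{free} and \eqref{pt2} give $Y(\sigma)\lesssim1+\int_{-\infty}^\sigma jDY$. By Gronwall's inequality,
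\begin{equation}\label{first}
\|\Gamma^{\le1}u\|_{L^4_\omega}\lesssim\bar r^{-k}\Phi(\sigma).
\end{equation}

\Part{2}{Estimate of $B(t)$}
We have
\[
|\Gamma^{\le2}F|\le C_1|u|^{q-1}|\Gamma^{\le2}u|+C|u|^{q-2}|\Gamma^{\le1}u|^2+C|\Gamma^{\le2}|\pa_tu|^p|.
\]
Note that $\jb\sigma\lesssim\bar r$, $1-(q-1)/q=1/q$ and $1-\mu(q-1)<1/q$. So, for some small $\eta_0>0$, \eqref{boot} gives
\[
\jb\sigma|u|^{q-1}\le C_1M^{q-1}\big(\delta\jb t^{-1}+\ep^{q-1}\jb t^{-1-\eta_0}\big).
\]
Together with \eqref{hardy}, this controls the first term. By \eqref{first}, the second term, multiplied by $m$, has $L^2$ norm
\begin{equation}\label{mid}
\lesssim\ep^q\|m\bar r^{-kq}\jb\sigma^{-1}\|_{L^2}\lesssim\ep^q\jb t^{-5/6-1/q}.
\end{equation}
For the third term, apply \eqref{KS} to $\pa u$ and to $m^{1/2}\Gamma^{\le1}\pa u$, noting that $|\Gamma m|\lesssim m$. This gives $\|m\Gamma^{\le2}|\pa_tu|^p\|_{L^2}\lesssim\ep^p\jb t^{-k(p-1)}$. The last two bounds are integrable in $t$. Since $B(0)\le C_1\ep$, we obtain from \eqref{en} and Gronwall's inequality, for small $\ep$ and after enlarging $C_1$,
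\begin{equation}\label{Bimp}
B\le C_1\exp\big(C_1M^{q-1}(1+\ell_0)\big)\ep.
\end{equation}

Let $w=u-\ep u_0=LF$. By \eqref{Fb} and \eqref{mid}, $\|\pa w\|_{L^2}\lesssim\ep^q$, while $\|\Gamma^{\le2}\pa w\|_{L^2}\lesssim\ep$. We use \eqref{pt2}, and the inequality $\|\phi\|_{L^\infty}\lesssim\|\phi\|_{L^2}^{1-n/4}\|\phi\|_{H^2}^{n/4}$ on $[r,r+1]\times S^{n-1}$, to get
\begin{equation}\label{wsmall}
\bar r^k|w|\lesssim\ep^q,\qquad r^k|\pa_tw|\lesssim\ep^{1+(q-1)/4}\quad(r\ge1).
\end{equation}

\Part{3}{Comparison with $w_\ep$}
Let $\cR=L((F-F_\ep)\one_{t\le T})$, so that $u=\ep u_0+w_\ep+\cR$ for $t\le T$. Let $E(\sigma)\ge0$ be the least number such that
\[
\bar r^k|\cR|\le\ep\jb{t-r}^{-\mu}+E(\sigma)\ep^q\varpi(t-r)\qquad\text{whenever }t\ge0,\ t-r\le\sigma.
\]
The function $E$ is nondecreasing, and $E\lesssim1$ by \eqref{Fb} and \eqref{pt2}. Fix $\eta\in(0,1)$. We will choose $R_1$, then $R\ge R_1$, and then take $\ep$ small. For $t\le T$, put
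\[
G=\ep^{-q}\bar r^{kq}|F-F_\ep|\lesssim D(\sigma).
\]

First consider the region $\tau\ge R\jb\sigma$. If $\sigma<-R_1$, then $G\lesssim\jb\sigma^{-\mu q}$. If $\sigma>R_1$ and $R_1$ is large, then Lemma \ref{lprof} and \eqref{free} give
\[
\ep^{-1}\bar r^ku=O(\sigma^{-\mu})+\ep^{q-1}\sigma^{-1/q}\big(\cK N(\delta\ln\sigma)+O(\eta+E(\sigma))\big).
\]
Use $\big||a+b|^q-|b|^q\big|\le\eta|b|^q+C_\eta|a|^q$, and recall that $h_0$ and $\ep^{-q}\bar r^{kq}|\pa_tu|^p$ are $O(\sigma^{-\mu q})$. We obtain
\[
G\lesssim C_\eta\jb\sigma^{-\mu q}+(\eta+E(\sigma))D(\sigma),
\]
with $C_\eta\ge1$ independent of $R_1$. Fix $R_1$ so large that also $C_\eta\int_{|\sigma|>R_1}j\jb\sigma^{-\mu q}d\sigma\le\eta$.

If $|\sigma|\le R_1$, then \eqref{wsmall} shows that $\ep^{-1}\bar r^k(u,\pa_tu)$ is as close as we wish to $(U,\pa_\sigma U)$, for large $R$ and small $\ep$. Also $h_\ep=h_0+O(\delta)$ there. By the definition of $h_0$, we can thus arrange that $G\le\eta/\int_{-R_1}^{R_1}j$. Now \eqref{pt2} shows that the contribution of the region $\tau\ge R\jb\sigma$ to $\bar r^k|\cR|$ is
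\[
\lesssim\ep^q\varpi(\sigma)\Big(\eta+\int_{-\infty}^\sigma jDE\,d\sigma'\Big).
\]

In the region $\tau<R\jb\sigma$, we have
\[
r^k|F-F_\ep|\le C_R\ep^q\bar r^{-1-\mu}\jb\sigma^{\mu-1/q}D(\sigma).
\]
By \eqref{pt} with $\nu=\mu$, its contribution to $\bar r^k|\cR|$ is at most $C_R\ep^q(\jb\sigma^{-\mu}+\delta\varpi(\sigma))$. For small $\ep$ we have $C_R\ep^q\le\ep$ and $C_R\delta\le\eta$. Therefore $E(\sigma)\lesssim\eta+\int_{-\infty}^\sigma jDE$, and so $E\lesssim\eta$. Since $\eta$ is arbitrary, $\sup E=o(1)$ as $\ep\to0$, uniformly in $T$.

\Part{4}{Conclusion}
For small $\ep$, we now have $|u|\le\ep|u_0|+w_\ep+|\cR|\le C_2\bar r^{-k}\Phi$ on $[0,T]$, where $C_2$ depends only on the data and $\ell_0$. Take $M=2C_2$, and take $M'$ to be twice the constant in \eqref{Bimp}. Then \eqref{boot} holds at $t=0$ and improves itself. By continuity, $T_\ep>T_0$ and \eqref{boot} holds on $[0,T_0]$. Part 3 with $T=T_0$ gives \eqref{rem}.
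\end{proof}

\subsection{The upper bound}
Suppose that $\ell_1>\ell_*$ and $T_\ep>T_1:=\exp(\ell_1/\delta)$ along a sequence $\ep\to0$. Fix $\ell_0\in(0,\ell_*)$ and a cap $\cC$ of radius $\varrho$, and put
\[
\cN=\av_\cC(N(\ell_0)-N_0)>0,\qquad\Lambda=4\varrho^{-2},\qquad W(\tau,\sigma)=r^k\av_\cC LF(t,r\cdot).
\]
We will prove that
\begin{equation}\label{goal}
\ell_1-\ell_0\le C\varrho^{-2}\cN^{1-q},
\end{equation}
with $C$ depending only on $n$. Since $\ell_1-\ell_0>\ell_1-\ell_*$, this contradicts Lemma \ref{lode} and completes the proof of Theorem \ref{t1}. Below, $c>0$ depends only on $n$, and $\ep$ is small depending on $\ell_0$ and $\cC$.

\Part{1}{The mass near the light cone}
As $F\ge0$, we have $u\ge\ep u_0+L(F\one_{t\le T_0})$ for all $t<T_\ep$. Apply \eqref{rem}, \eqref{free}, and Lemma \ref{lprof} with $\eta=\frac14\min\cK N_0$. For $e^{1/\ep}\le\sigma\le T_0/R$ and $T_0\le\tau\le T_1$, we obtain
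\[
\bar r^ku\ge\tfrac12\ep^q\sigma^{-1/q}\cK N(\delta\ln\sigma,\omega).
\]
Since $\delta/\ep\to0$, \eqref{ode} gives $\int_0^{T_0}\bar r^{kq}\av_\cC|u|^qd\sigma\ge c\ep^q\cN$ for each $\tau\in[T_0,T_1]$. For $\sigma\ge T_0$, Jensen's inequality and \eqref{free} give
\[
\bar r^{kq}\av_\cC|u|^q\ge2^{1-q}W^q-O(\ep^q\sigma^{-q/2}),
\]
and the error has integral $o(\ep^q)$ over $[T_0,\infty)$. Hence, for $T_0\le\sigma<\tau'\le T_1$,
\begin{equation}\label{mass}
\int_0^\sigma\bar r'^{kq}\av_\cC|u(t',r'\cdot)|^qd\sigma'\ge c\ep^q\cN+c\int_{T_0}^\sigma W(\tau',\sigma')^qd\sigma'.
\end{equation}

\Part{2}{An integral inequality on the cap}
We localize the positivity argument of John \cite{J79} to $\cC$. If $0<z\le\varrho^2$, then $\cA_z\one_\cC\ge1/6$ on $\cC$. Indeed, start at $\theta\in\cC$, in a direction making an angle at most $\pi/3$ with the direction of the center. The geodesic stays in $\cC$ for a length at least the geodesic radius of $\cC$. These directions form at least a third of all directions, and $\kappa(z)\ge1/2$ for $z<4$. By symmetry, $\av_\cC\cA_zh\ge\frac16\av_\cC h$ for $h\ge0$.

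Let $\sigma\ge T_0$ and $\Lambda\sigma<\tau\le T_1$. Restrict \eqref{rep} to $0\le\sigma'\le\sigma$ and $\Lambda\sigma\le\tau'\le\tau$. There $z\le4\sigma/\tau'\le\varrho^2$ and $r'\approx\bar r'\approx\tau'$. By \eqref{mass},
\[
W(\tau,\sigma)\ge c\int_{\Lambda\sigma}^\tau\tau'^{-1-1/q}\Big(\ep^q\cN+\int_{T_0}^\sigma W(\tau',\sigma')^qd\sigma'\Big)d\tau'.
\]
For $T_0\le\sigma<T_1/\Lambda$, define the finite function
\[
y(\sigma)=\inf_{\Lambda\sigma<\tau\le T_1}\frac{\sigma^{1/q}W(\tau,\sigma)}{1-\Lambda\sigma/\tau}.
\]
We have $\int_{\Lambda\sigma}^\tau\tau'^{-1-1/q}d\tau'\ge(\Lambda\sigma)^{-1/q}(1-\Lambda\sigma/\tau)$, and $1-\Lambda\sigma'/\tau'\ge1-\sigma'/\sigma$ for $\tau'\ge\Lambda\sigma$. Thus
\[
y(\sigma)\ge c\Lambda^{-1/q}\Big(\ep^q\cN+\int_{T_0}^\sigma\Big(1-\frac{\sigma'}\sigma\Big)^qy(\sigma')^q\frac{d\sigma'}{\sigma'}\Big).
\]
Lemma \ref{lvol} gives $\ln(T_1/(\Lambda T_0))\le C(1+\Lambda\delta^{-1}\cN^{1-q})$. Multiplying by $\delta$ and letting $\ep\to0$, we obtain \eqref{goal}.\qed

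\section{Proof of Theorem \ref{t2}}\label{s4}
The nonlinearities may be little better than $C^1$. However, they preserve $H^s\cap L^\infty$ for some $s>3/2$, and this is enough to bound $\pa_tu$ pointwise. We fix
\[
3/2<s<\min\{2,\,p+1/2,\,q+1/2\},
\]
and measure $H^s$ regularity on boxes adapted to the light cone.

Translate time so that the data are given at $t_0=R_0+4$. We work with functions supported in
\[
\Sigma=\{t\ge t_0-1,\ |x|\le R_0+|t-t_0|\},
\]
where $\sigma\ge2$. Take $0\le\zeta\in C_c^\infty((1/2,2))$ with $\sum_{j\in\mathbb Z}\zeta(2^{-j}\cdot)=1$ on $(0,\infty)$. For dyadic $T,S\ge1$ with $S\le4T$, let $Q=Q_{T,S}$ be the support of
\[
\zeta_Q=\zeta\Big(\frac tT\Big)\zeta\Big(\frac{t^2-r^2}{tS}\Big).
\]
These functions sum to $1$ on $\Sigma$. On $Q$ we have $t\approx\tau\approx T$ and $\sigma\approx S$. Near $Q$, we use the coordinates $(t,x)/T\in\R^{1+n}$ if $S>T/64$, and $(t/T,\sigma/S,\omega)\in\R^2\times S^{n-1}$ otherwise. In these coordinates, define
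\[
\|\phi\|_Q=\|\zeta_Q\phi\|_{H^s}+\|\zeta_Q\phi\|_{L^\infty}.
\]
We write $Q'\prec Q$ if $T'\le CT$, $S'\le CS$ and, when $n=3$, also $S\le CT'$. Here $C$ is a large absolute constant.

\begin{lmm}\label{llin}
If $F$ is supported in $\Sigma$, then
\begin{align}
T^k\|\pa LF\|_Q&\lesssim\sum_{Q'\prec Q}T'^{k+1}(S'/S)^{1/2}\|F\|_{Q'},\label{lin1}\\
T^k\|LF\|_Q&\lesssim\sum_{Q'\prec Q}T'^{k+1}S'\min\{1,T'/S\}^{1/2}\|F\|_{Q'}.\label{lin2}
\end{align}
\end{lmm}

\begin{lmm}\label{lpow}
Let $\mu>1$ and $3/2<s<\min\{2,\mu+1/2\}$. For real $h\in H^s(\R^d)\cap L^\infty$,
\[
\||h|^\mu\|_{H^s}\lesssim\|h\|_{L^\infty}^{\mu-1}\|h\|_{H^s}.
\]
\end{lmm}

We prove these lemmas at the end of the section. The coordinates of adjacent boxes are uniformly compatible. So Lemma \ref{lpow}, applied in charts, bounds $\||\phi|^\mu\|_Q$ for $\mu=p,q$ by the sum of $\|\phi\|_{Q'}^\mu$ over the boxes meeting $Q$. All weights below are comparable on such boxes, and we suppress this sum.

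\Part{1}{Choice of the weights}
By \eqref{id}, $\Theta\le0$ means $qa_0+\alpha_+\ge1/p$, with equality exactly when $\Theta=0$. If $\Theta=0$, let $a=a_0$. If $\Theta<0$, choose $a<a_0$ so that $qa+\alpha_+$ is slightly larger than $1/p$. Put $\beta=qa+\alpha_+$.

If $p>2$, we may assume $\beta<1/2$. This always applies when $n=2$, since then $\Theta_1\le0$ forces $p>2$. If $p\le2$, then $a\le\alpha_p\le0$. So $qa<1/2$ in all cases. Note also that $a\le0$ implies $\alpha_q>0$. Fix a small $\eta>0$, and put
\[
Y_Q=S^{-a}(T/S)^b,\qquad b=\begin{cases}0,&a>0,\\\eta-a,&a\le0.\end{cases}
\]
For $\nu\in\{0,\eta\}$, we claim that
\begin{gather}
\sum_{T'\lesssim T}T'^{-a}\min\{1,T'/S\}^{1/2}\lesssim Y_Q,\label{sum1}\\
\sum_{Q'\prec Q}T'^{-\alpha_q}(S'/S)^{1/2}(S'^{-\nu}Y_{Q'})^q\lesssim S^{-\beta-q\nu}\,\Xi(T).\label{sum2}
\end{gather}
The first follows from $a<1/2$. In the second, sum first in $S'\lesssim\min\{S,T'\}$, using $q(a+b+\nu)<1/2$. The terms with $T'\gtrsim S$ give
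\[
S^{-q(a+b+\nu)}\sum_{S\lesssim T'\lesssim T}T'^{qb-\alpha_q}.
\]
If $\alpha_q>0$, then $qb-\alpha_q$ equals $-\alpha_q$ or $q\eta-\beta$, and is negative. If $\alpha_q\le0$, then $b=0$ and the sum is $\lesssim\Xi(T)$. In both cases we get the stated bound. The remaining terms occur only for $n=2$, where $\alpha_q+qa\le\beta<1/2$. They give
\[
S^{-1/2}\sum_{T'\lesssim S}T'^{1/2-\alpha_q-qa-q\nu}\lesssim S^{-\beta-q\nu}S^{\alpha_-}.
\]
This proves \eqref{sum2}.

\Part{2}{The iteration}
If $\Theta<0$, let $T_*=\infty$ and $\cL=1$. If $\Theta=0$, let $\cL=c_0\ep^{-\lambda}$ and $T_*=e^\cL$, with $c_0\le1$ to be chosen. Put $\cL_1=\cL^p$ if $q=p_c$, and $\cL_1=1$ otherwise. Let $\chi(t)$ be smooth, vanishing for $t\le t_0-1$ and equal to $1$ for $t\ge t_0$. Let $\chi_*(t)$ be a smooth cutoff at scale $T_*$, equal to $1$ for $t\le T_*$ and vanishing for $t\ge2T_*$.

Given $v$ supported in $\Sigma$, solve on $t\ge t_0-1$
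\[
\square\hat u=\chi_*|v|^q,\quad u=\chi\hat u,\qquad\square\hat v=\chi_*|\pa_tu|^p,\quad Pv=\chi\hat v,
\]
where $\hat u,\hat v$ take the prescribed data at $t_0$. Then $u$ and $Pv$ are supported in $\Sigma$. We will show that, for suitable $C_0$ and $A\le\ep$, the map $P$ preserves the bounds
\begin{equation}\label{ball}
T^k\|v\|_Q\le(C_0\ep S^{-\eta}+A)Y_Q\qquad\text{for all }Q.
\end{equation}
Implicit constants will not depend on $C_0$, $A$, $c_0$, once $\ep$ is small.

We have $u=L(\chi\chi_*|v|^q+[\square,\chi]\hat u)$. The commutator $2\chi'\pa_t\hat u+\chi''\hat u$ is supported in a fixed compact set. Its norm in $H^s\cap L^\infty$ is
\[
\lesssim\ep+\||v|^q\|_{H^s(t<t_0+1)}\lesssim\ep+(C_0\ep+A)^q\lesssim\ep.
\]
Here we used the energy inequality on $[t_0-1,t_0]$: for $s=0,2$ it controls $\hat u$ in $H^{s+1}_{t,x}$ and $(\hat u,\pa_t\hat u)$ in $L^\infty_tH^s_x$, and we interpolate. Therefore \eqref{lin1} and \eqref{sum2} give
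\[
X_Q:=T^k\|\pa_tu\|_Q\lesssim\ep e_S+\big((C_0\ep)^qS^{-q\eta}+A^q\big)S^{-\beta}\,\Xi(T),
\]
where $e_S=S^{-1/2}$ for $n=2$, and $e_S=\one_{S\lesssim1}$ for $n=3$. Recall that $p>2$ for $n=2$, and that $p\beta\ge1$ with equality only when $\Theta=0$. So, for $T\lesssim T_*$,
\begin{equation}\label{Lp}
\sum_{S\le4T}SX_Q^p\lesssim\ep^p+\Xi(T)^p\big((C_0\ep)^{pq}+\cL A^{pq}\big).
\end{equation}

Now apply \eqref{lin2} to $Pv$. As before, the commutator term contributes $\lesssim\ep S^{-1/2}\lesssim\ep S^{-\eta}Y_Q$. The other term contributes
\[
\lesssim\sum_{T'\lesssim\min\{T,T_*\}}T'^{-\alpha_p}\min\{1,T'/S\}^{1/2}\sum_{S'}S'X_{Q'}^p.
\]
In this range $T'^{-\alpha_p}\Xi(T')^p\lesssim\cL_1T'^{-a}$. (If $\Theta<0$ and $q=p_c$, the logarithm is absorbed because $a<a_0$.) By \eqref{sum1}, the term $\ep^p$ in \eqref{Lp} contributes $\lesssim\ep^pY_Q$. When $q<p_c$, we have $\alpha_p\ge a+\eta$ and $a>0$, so it contributes only $\lesssim\ep^pS^{-\eta}Y_Q$. Altogether, for a constant $C$,
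\[
T^k\|Pv\|_Q\le C\Big(\ep S^{-\eta}+\ep^p\one_{q\ge p_c}+\cL_1(C_0\ep)^{pq}+\cL_1\cL A^{pq}\Big)Y_Q.
\]
Choose $C_0=C$ and $A=2C\big(\ep^p\one_{q\ge p_c}+\cL_1(C_0\ep)^{pq}\big)$. Then $P$ preserves \eqref{ball}, provided that
\begin{equation}\label{close}
A\le\ep,\qquad2C\cL_1\cL A^{pq-1}\le1.
\end{equation}

\Part{3}{Conclusion}
If $\Theta<0$, then \eqref{close} holds for small $\ep$. Let $\Theta=0$. We have $A\approx\ep^p$ for $q>p_c$, and $A\approx\ep^{pq}$ for $q<p_c$. In these cases \eqref{close} holds for small $c_0$ and $\ep$. If $q=p_c$, then $\alpha_p=1/(pq)>0$, so $p>2$. Hence
\[
q-\lambda=\frac{q(p+1)}{p^2q+1}\in\Big(\frac1p,1\Big].
\]
It follows that $A\lesssim\ep^{p(q-\lambda)}=o(\ep)$ and $\cL^{p+1}A^{pq-1}\lesssim c_0^{p+1}$, and \eqref{close} holds again.

The iterates $v_j=P^j0$ and the corresponding $\pa_tu_j$ are thus bounded in $H^s\cap L^\infty$ on every bounded time interval. For $t_0\le t\le T_*$ they are the usual Picard iterates. The energy inequality gives $d_{j+1}(t)\le C\int_{t_0}^td_j$ on bounded intervals, where $d_j$ is the $H^1\times L^2$ norm of $(v_{j+1}-v_j,\pa_tv_{j+1}-\pa_tv_j)$. So the iterates converge to a solution on $[t_0,T_*)$. Its nonlinear terms lie in $L^2_{t,\mathrm{loc}}H^s_x$. Hence $u,v\in C_tH^{s+1}\cap C^1_tH^s\subset C^1$. The same difference estimate gives uniqueness.\qed

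\subsection{Proof of Lemma \ref{llin}}
In the coordinates of $Q$, the fields $Z$ have uniformly smooth coefficients and span the tangent space uniformly. This is clear for $S>T/64$. In the variables $(t,\sigma,\omega)$, the scaling field is $t\pa_t+\sigma\pa_\sigma$, and the boosts are
\[
\omega_j(r\pa_t-\sigma\pa_\sigma)+\frac tr(\nabla_{S^{n-1}})_j,
\]
which gives the other case. So, for $j=0,2$, the $H^j$ norm in these coordinates is equivalent to $(T^nS)^{-1/2}\|Z^{\le j}\cdot\|_{L^2(dx\,dt)}$. The $H^j$ norm on a time slice is bounded by $C(T^{n-1}S)^{-1/2}\|Z^{\le j}\cdot\|_{L^2(dx)}$.

Let $\tilde\zeta_{Q'}$ be a cutoff like $\zeta_{Q'}$, with slightly larger support and equal to $1$ on $Q'$. For a function $G$ of the coordinates of $Q'$, put $H=\tilde\zeta_{Q'}G$. By \eqref{rep}, $LH$ vanishes near $Q$ unless $Q'\prec Q$; for $n=3$ this uses $\kappa(z)=0$ when $\tau'<\sigma$. It suffices to bound the operators $G\mapsto\zeta_Q\pa LH$ and $G\mapsto\zeta_QLH$, to take $G=\zeta_{Q'}F$, and to sum in $Q'$.

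The energy inequality gives $\|\pa LH(t)\|_{L^2_x}\lesssim T'^{1/2}\|H\|_{L^2_{t,x}}$. Commuting with $Z^{\le j}$, we obtain for $j=0,2$
\[
\|\zeta_Q\pa LH\|_{H^j}+\sup_t\|\zeta_Q\pa LH(t)\|_{H^j}\lesssim T^{-k}T'^{k+1}(S'/S)^{1/2}\|G\|_{H^j}.
\]
By interpolation, this holds for $j=s$. Since $s>n/2$, the second term controls the $L^\infty$ norm, and \eqref{lin1} follows.

The $L^\infty$ part of \eqref{lin2} follows directly from \eqref{rep} and \eqref{dyad}. For the $H^s$ part, put $J(\tau')=\int r'^k\|H\|_{L^2_\omega}d\sigma'$. This function is supported in $\tau'\approx T'$, and $\|J\|_{L^2}\lesssim S'^{1/2}\|H\|_{L^2_{t,x}}$. By Lemma \ref{lker},
\[
r^k\|LH\|_{L^2_\omega}\lesssim\int\Big(\frac{\tau'}{|\sigma-\tau'|}\Big)^{1/2}J(\tau')\,d\tau'.
\]
The quadratic mean of the right side over $\sigma\approx S$ is $\lesssim\min\{1,T'/S\}^{1/2}T'^{1/2}\|J\|_{L^2}$. For $T'\approx S$ this is Young's inequality, and otherwise it is the Cauchy--Schwarz inequality. Integrating in $t$ and commuting with $Z^{\le j}$, we get for $j=0,2$
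\[
\|\zeta_QLH\|_{H^j}\lesssim T^{-k}T'^{k+1}S'\min\{1,T'/S\}^{1/2}\|G\|_{H^j}.
\]
Interpolation completes the proof.\qed

\subsection{Proof of Lemma \ref{lpow}}
This estimate is known; see \cite{BM} for $|h|$, and \cite[Section 5.4]{RS} for powers. We include a short proof. By homogeneity, assume $|h|\le1$. Since the $H^s$ norm is equivalent to the sum of the $H^s$ norms in each variable, we may take $d=1$. Let $g=h'$, which is continuous and tends to zero at infinity. Let $\varphi(y)=\mu|y|^{\mu-1}\sgn y$, and
\[
[g]_J^2=\iint_{J\times J}|g(x)-g(y)|^2|x-y|^{1-2s}dx\,dy.
\]
Then $[\varphi]_{(-1,1)}<\infty$, because $s<\mu+1/2$. As $(|h|^\mu)'=\varphi(h)g$ and $\varphi(h)$ is bounded, it suffices to prove
\begin{equation}\label{dbl}
\iint|\varphi(h(x))-\varphi(h(y))|^2|g(x)|^2|x-y|^{1-2s}dx\,dy\lesssim[g]_\R^2.
\end{equation}
Since $1/2<s-1<1$, the fractional Hardy and Morrey inequalities give, for a bounded interval $J$ with an endpoint $x_0$,
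\begin{equation}\label{fh}
\int_J\frac{|g(x)-g(x_0)|^2}{|x-x_0|^{2s-2}}dx+|J|^{3-2s}(\osc_Jg)^2\lesssim[g]_J^2.
\end{equation}

For $i\in\mathbb Z$, let $E_i=\{2^i\le|g|<2^{i+1}\}$. Consider the components $J$ of the set $\{2^{i-1}<|g|<2^{i+2}\}$ which meet $E_i$. As $i$ varies, each point lies in at most three of these intervals. On such a $J$, the function $h$ is monotone, $|J|\lesssim2^{-i}$, and $\osc_Jg\gtrsim2^i$. After the change of variables $x\mapsto h(x)$, the part of \eqref{dbl} with $x\in J\cap E_i$ and $y\in J$ is
\[
\lesssim2^{i(2s-1)}[\varphi]_{(-1,1)}^2\lesssim2^{2i}|J|^{3-2s}\lesssim[g]_J^2.
\]
The part with $x\in J\cap E_i$ and $y\notin J$ is $\lesssim\int_{J\cap E_i}|g(x)|^2\operatorname{dist}(x,\pa J)^{2-2s}dx$. Here $|g(x)|\lesssim|g(x)-g(x_0)|$ for both endpoints $x_0$, so \eqref{fh} bounds this part by $C[g]_J^2$ as well. Summing over $i$ and $J$ gives \eqref{dbl}.\qed

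\section{Proof of Theorem \ref{t3}}\label{s5}
We use the test function of Yordanov and Zhang \cite{YZ} at all scales, as in \cite{WY}. Let
\[
\phi(x)=\av_{S^{n-1}}e^{x\cdot\omega},\qquad\psi_\rho(t,x)=e^{-t/\rho}\phi(x/\rho).
\]
Then $\Delta\phi=\phi$ and $1\le\phi\lesssim\jb x^{-k}e^{|x|}$. So, for $1\le\rho\le t$ and $r\le t+R_0$,
\begin{equation}\label{psi}
\psi_\rho\lesssim(\rho/t)^ke^{-(t+R_0-r)/(2\rho)},\qquad\int_{r\le t+R_0}\psi_\rho\,dx\lesssim t^k\rho^{k+1}.
\end{equation}
Define
\begin{gather*}
H_\rho(t)=\int\pa_tu\,\psi_\rho\,dx,\qquad Y(t)=\int|\pa_tu|^pdx,\\
I(\rho)=\int_0^\rho(\rho-t)Y(t)\,dt,\qquad J(\rho,t)=\int_\rho^tt'^{-1-\alpha_q}dt'.
\end{gather*}

\begin{lmm}\label{l51}
For $1\le\rho\le t<T$,
\[
H_\rho(t)\gtrsim\ep\one_{\rho\le2}+\rho^{-(k+1)(q-1)}\big(I(\rho)+\ep\one_{\rho\le2}\big)^qJ(\rho,t).
\]
\end{lmm}
\begin{lmm}\label{l52}
For $1\le t<T$,
\[
Y(t)\gtrsim t^{k(2-p)}\int_1^t\big(\rho^{-k-1}|H_\rho(t)|\big)^pd\rho.
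\]
\end{lmm}

Assume these lemmas for the moment. Let $\nu=p$ if $q=p_c$, and $\nu=0$ otherwise. Then
\[
J(\rho,t)^p\gtrsim t^{p\alpha_-}\rho^{-p\alpha_+}(1-\rho/t)^p(\ln(t/\rho))^\nu.
\]
Set $y(\rho)=\rho^{\gamma+a_0-k-1}I(\rho)$. Note that $k(2-p)+p\alpha_-=k-1-a_0$. So the two lemmas and \eqref{id} give
\[
Y(t)\gtrsim t^{k-1-a_0}\int_1^t\Big(1-\frac{\rho'}t\Big)^p\Big(\ln\frac t{\rho'}\Big)^\nu\rho'^{-\gamma}y(\rho')^{pq}\frac{d\rho'}{\rho'}.
\]
Insert this in the definition of $I(\rho)$, and keep only $t\in[(\rho+\rho')/2,\rho]$. There $t\approx\rho$, $1-\rho'/t\ge\frac12(1-\rho'/\rho)$ and $\ln(t/\rho')\ge\frac12\ln(\rho/\rho')$. Since $\gamma\ge0$, we obtain
\begin{equation}\label{vol}
y(\rho)\gtrsim\int_1^\rho\Big(1-\frac{\rho'}\rho\Big)^{p+2}\Big(\ln\frac\rho{\rho'}\Big)^\nu y(\rho')^{pq}\frac{d\rho'}{\rho'},\qquad1\le\rho<T.
\end{equation}
On the other hand, the scales $1\le\rho\le2$ in the two lemmas give
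\[
Y(t)\gtrsim t^{k(2-p)}\big(\ep^p+\ep^{pq}\Xi(t)^p\big),\qquad t\ge4.
\]
By \eqref{id}, it follows that
\begin{equation}\label{seed}
y(\rho)\gtrsim(\ep\rho^{\Theta_1})^p+(\ep\rho^{\Theta_2})^{pq}(\ln\rho)^\nu,\qquad8\le\rho<T.
\end{equation}

We apply Lemma \ref{lvol}, with $P=pq$, to \eqref{vol}. As $\Theta\ge0$, \eqref{seed} bounds $y$ from below on $[8,T)$, so $T<\infty$ for every $\ep>0$. Now let $\ep$ be small.

If $\Theta>0$, then $y\gtrsim1$ on $[\ep^{-1/\Theta},T)$, and hence $T\lesssim\ep^{-1/\Theta}$.

If $\Theta=0$ and $q\ne p_c$, then $y\gtrsim\ep^p$ for $q>p_c$, and $y\gtrsim\ep^{pq}$ for $q<p_c$. In both cases $\ln T\lesssim\ep^{-\lambda}$.

If $\Theta=0$ and $q=p_c$, we may assume $T\ge64$. Then $y\gtrsim\ep^{pq}(\ln T)^p$ on $[\sqrt T,T)$, so
\[
\ln T\lesssim1+\big(\ep^{pq}(\ln T)^p\big)^{-(pq-1)/(p+1)}.
\]
This gives $(\ln T)^{p^2q+1}\lesssim\ep^{-pq(pq-1)}$, that is, $\ln T\lesssim\ep^{-\lambda}$.\qed

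\subsection{Proof of Lemma \ref{l51}}
Because the solution has compact support in $x$, we may test the equations with $\phi(x/\rho)$. The function $V(t)=\int v\,\phi(x/\rho)\,dx$ satisfies $V''-\rho^{-2}V=\int|\pa_tu|^p\phi(x/\rho)\,dx$, and there is a similar equation for $u$. We solve these equations and use the assumptions on the data. For all $t<T$,
\[
\int v\psi_\rho\,dx\ge\frac\rho2\int_0^t\big(1-e^{-2(t-t')/\rho}\big)\int|\pa_tu|^p\psi_\rho\,dx\,dt',
\]
\[
H_\rho(t)\ge\frac12\int_0^t\int|v|^q\psi_\rho\,dx\,dt'.
\]
When $1\le\rho\le2$ and $t\ge\rho$, the data add a term $\gtrsim\ep$ to each right side. Since $\psi_\rho\ge e^{-1}$ at times $t'\le\rho$, we get
\[
\int v\psi_\rho\,dx\gtrsim I(\rho)+\ep\one_{\rho\le2},\qquad t\ge\rho.
\]
By H\"older's inequality and \eqref{psi}, for $t'\ge\rho$,
\[
\int|v|^q\psi_\rho\,dx\gtrsim\big(I(\rho)+\ep\one_{\rho\le2}\big)^q(t'^k\rho^{k+1})^{1-q}.
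\]
Integration over $\rho\le t'\le t$ proves the lemma.\qed

\subsection{Proof of Lemma \ref{l52}}
For $\xi=t+R_0-r\in(0,t+R_0)$, let $h(\xi)=r^{2k/p}\|\pa_tu(t,r\cdot)\|_{L^p_\omega}$, and let $h=0$ elsewhere. Then $\|h\|_{L^p}^p=Y(t)$. By \eqref{psi} and H\"older's inequality on the sphere,
\[
\rho^{-k-1}|H_\rho(t)|\lesssim t^{k-2k/p}\int_0^\infty e^{-\xi/2}h(\rho\xi)\,d\xi.
\]
By Minkowski's inequality, the norm of the last integral in $L^p((0,\infty),d\rho)$ is at most $\|h\|_{L^p}\int_0^\infty e^{-\xi/2}\xi^{-1/p}d\xi$. This is $\lesssim Y(t)^{1/p}$, as $p>1$.\qed

\end{document}
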